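\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\SS{\mathfrak{S}}
\def\pp{\mathfrak{p}}
\def\qq{\mathfrak{q}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\la{\lambda}
\def\eps{\varepsilon}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[The universal Markov trace on the cover of the BMW algebras]
{The universal Markov trace on the cover of the Birman-Wenzl-Murakami algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marin and Wagner introduced a cover of the Birman-Wenzl-Murakami algebras and classified its Markov
traces outside some special values of the parameters. We compute its universal Markov trace over
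the integers. This classifies the Markov traces for all parameters and with values in any module.
The exotic trace that they conjectured exists, and a new infinite family of traces appears in a
case that they excluded. Both of their exotic link invariants are shown to be determined by the
Homfly polynomial. We also find the dimension of the cover for every number of strands, over every
field and for all parameters, and we prove their conjecture on its degenerate specialization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context}

By Markov's theorem, a link invariant satisfying given skein relations between braids amounts to a
Markov trace on a tower of quotients of the group algebras of the braid groups $B_n$. A quadratic
relation leads to the Hecke algebras and to the Homfly polynomial \cite{Jo}. The Kauffman polynomial
\cite{Ka} comes in the same way from the Birman-Wenzl-Murakami (BMW) algebras \cite{BW,Mu}, where
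the Artin generators $s_i$ satisfy a cubic relation $(s_i-a)(s_i^2-xs_i+y)=0$.

In order to find all the Markov traces on the BMW algebras, Marin and Wagner \cite{MW} introduced a
cover $\widetilde{BMW}_n$, defined by this cubic relation and by one relation with six terms on three
strands. In characteristic $0$ and for $x\neq0$, they found that the space of Markov traces has
dimension $1$ if $a^2\neq y^2$, and dimension $2$ if $a^2=y^2$ and $y\neq 1$. On the locus
$a^2=y=1$ it is infinite-dimensional for $x=-2a$, and it has dimension $3$ for $x\neq a,-2a$. The
value $x=2a$ required the construction of an exotic trace. The following points were left open.
\begin{enumerate}
\item[(a)] A second exotic trace is conjectured to exist at $x=a$ \cite[\S 7.2]{MW}.
\item[(b)] The two exotic link invariants have no interpretation, and they might depend on the
Homfly polynomial only \cite[\S 7.4]{MW}.
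\item[(c)] At $x=-2a$, the kernel of the map onto the BMW algebra is conjectured to be an explicit
ideal of the group algebra of the symmetric group \cite[\S 6.8]{MW}.
\item[(d)] The generic dimension of the cover along $a^2=y$ is not known for general $n$
\cite[\S 4]{MW}.
\end{enumerate}
The value $x=0$ is excluded from their classification, and so are the characteristics $p>0$.

The closest later work we know of is due to Poulain d'Andecy, Thiel and Wagner \cite{PTW}. They
construct the Kauffman trace from an inductive basis and classify the transverse Markov traces on the
BMW algebras, but they do not treat the cover. The idea of describing all the traces on a cubic
quotient by one ideal of a polynomial ring was developed for Funar's algebra by Cabanes and Marin
\cite{CM} and by Orevkov \cite{Or}. There the ideal is known in special cases, through computer
calculations. We adopt this point of view, and for $\widetilde{BMW}_n$ we find the whole ideal by hand.

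\subsection{Presentation}

Let $R=\Z[a^{\pm1},x,y^{\pm1}]$ and $f_i=s_i+ys_i^{-1}-x\in RB_n$. We let $W_n$ be the quotient of
$RB_n$ by the relations
\begin{equation}\label{eq:def}
(s_i-a)f_i=0,\qquad y^2s_{i+1}^{-1}f_is_{i+1}^{-1}=s_if_{i+1}s_i .
\end{equation}
The algebra $\widetilde{BMW}_n$ of \cite{MW} is obtained by extending scalars to
$\Q[a,b,c,(abc)^{-1}]$, with $x=b+c$ and $y=bc$.

Let $v$ be an indeterminate and $M$ an $R[v]$-module. A \emph{Markov trace} with values in $M$ is a
family of $R$-linear maps $t_n:W_n\to M$, $n\geq1$, such that
$$
t_n(XY)=t_n(YX),\qquad t_{n+1}(Xs_n)=t_n(X),\qquad t_{n+1}(Xs_n^{-1})=v\,t_n(X)
$$
for all $X,Y\in W_n$. The traces of \cite{MW} are those for which $v$ acts as $1$. We do not assume
$v$ invertible. With one more indeterminate $u$, we set
$$
h=1+yv-xu,\qquad k=yh-ax,
$$
$$
J=h\cdot\big(\,a^2-y^2v,\ \ (a^2-y)\,k,\ \ x(x+2a)(1-au)\,k\,\big)\ \subset\ R[u,v].
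$$

\begin{theor}\label{theo:A}
There is a Markov trace on $(W_n)$ with values in $R[u,v]/J$ such that $t_n(1)=u^{n-1}$. It is
universal: every Markov trace with values in an $R[v]$-module $M$ is its composite with a unique
$R[v]$-linear map $R[u,v]/J\to M$.
\end{theor}

In other words, a Markov trace is the same thing as a sequence $(t_n(1))_{n\geq1}$ in $M$ that
satisfies the three linear recurrences given by the generators of $J$. This settles (a). The factor $x$
in the last generator cannot be removed. It accounts for a new infinite family of traces at $x=0$,
$a^2=y=1$, which depend on linking numbers modulo $2$. As for (b), we express the two exotic
invariants through derivatives of classical polynomials, and we deduce that the Homfly polynomial
determines them (Theorem \ref{theo:exotic}).

Our second result concerns the algebras themselves. Let $Cat_n$ be the $n$-th Catalan number. For a
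partition $\cP$ of the set $\{1,\dots,n\}$, let $\SS_\cP\subset\SS_n$ be the group of permutations
that preserve each block. We put $d_n=\sum_\cP n!/|\SS_\cP|$, and we let $d'_n$ be the same sum
restricted to the partitions whose blocks have at most two elements.

\begin{theor}\label{theo:B}
Let $n\geq3$, $S=R[x^{-1}]$ and $R_0=R/(x)$. There are isomorphisms of modules
\begin{align*}
W_n\otimes_R S&\simeq S^{(2n-1)!!}\oplus S/(a^2-y)\oplus\big(S/(a^2-y,\,x+2a)\big)^{n!-Cat_n-1},\\
W_n\otimes_R R_0&\simeq R_0^{\,d'_n}\oplus\big(R_0/(a^2-y)\big)^{d_n-d'_n}.
\end{align*}
\end{theor}

The specialization of $W_n$ to an arbitrary field therefore has the following dimension.
$$
\begin{array}{|l|l|c|c|c|}
\hline
\mbox{Parameters}&\mbox{Dimension}&n=3&n=4&n=5\\
\hline
a^2\neq y,\ x\neq0&(2n-1)!!&15&105&945\\
a^2=y,\ x\neq0,-2a&(2n-1)!!+1&16&106&946\\
a^2=y,\ x=-2a\neq0&(2n-1)!!+n!-Cat_n&16&115&1023\\
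a^2\neq y,\ x=0&d'_n&15&114&1170\\
a^2=y,\ x=0&d_n&16&131&1496\\
\hline
\end{array}
$$
This answers (d), and the value $115$ agrees with the computer calculation of \cite{MW}. Conjecture
(c) is proved in Proposition \ref{prop:minus2}, over $\Z[\frac12]$. We do not determine how the two
descriptions of Theorem \ref{theo:B} glue into a module over $R$.

\subsection{Organisation of the paper}

In \S\ref{sec:prelim} we study one element $D$, which generates the kernel of the map onto the BMW
algebra. Theorem \ref{theo:A} is proved in \S\ref{sec:traces}. The two halves of Theorem
\ref{theo:B} are proved in \S\ref{sec:xinv} and \S\ref{sec:xzero}, and \S\ref{sec:knots} deals with
the link invariants. The rings we use are the following.
$$
\begin{array}{|l|l|}
\hline
R=\Z[a^{\pm1},x,y^{\pm1}]&R_0=R/(x)=\Z[a^{\pm1},y^{\pm1}]\\
\hline
S=R[x^{-1}]&S_1=S/(a^2-y,x+2a)=\Z[\frac12,a^{\pm1}]\\
\hline
\end{array}
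$$
We write $\ell:B_n\to\Z$ for the exponent sum and $\hat\beta$ for the closure of a braid $\beta$.
The pure braid group $PB_n$ is generated by the elements
\begin{equation}\label{eq:Aij}
A_{ij}=s_{j-1}\cdots s_{i+1}\,s_i^2\,s_{i+1}^{-1}\cdots s_{j-1}^{-1}
=s_i^{-1}\cdots s_{j-2}^{-1}\,s_{j-1}^2\,s_{j-2}\cdots s_i\qquad(i<j).
\end{equation}
We keep the notation $W_n$ for the image of $W_n$ in $W_{n+1}$.

\section{Preliminaries on three and four strands}\label{sec:prelim}

\subsection{Three strands}

The first relation in \eqref{eq:def} says $s_i^2=af_i+xs_i-y$. For $|i-j|=1$, the braid relations
give $s_js_if_j=f_is_js_i$ and $s_i^{-1}f_js_i=s_jf_is_j^{-1}$. Multiplying the second relation in
\eqref{eq:def} by $s_{i+1}$ on both sides, we see that it is equivalent to
\begin{equation}\label{eq:T}
f_i\,s_js_i^2s_j=y^2f_i\qquad(|i-j|=1).
\end{equation}
All the instances of \eqref{eq:T} are conjugate under $B_n$. The anti-automorphism $*$ that fixes
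each $s_i$ preserves \eqref{eq:def}, so it acts on $W_n$. For $n\geq3$ we set
$$
D=af_1s_2f_1-xyf_1 ,
$$
and we denote by $(D)$ the two-sided ideal that it generates. When $x$ is invertible, $D$ is a unit
multiple of the element $e_1s_2e_1-e_1$ of \cite{MW}.

\begin{lemma}\label{lem:three}
The following hold in $W_n$.
\begin{enumerate}
\item $D=yf_1f_2-xf_1s_2s_1=yf_2f_1-xs_1s_2f_1$. In particular $D\in W_nf_1\cap W_nf_2$.
\item $Ds_i=s_iD=aD$ for $i=1,2$.
\item $(a^2-y)D=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:T} we have $f_1s_2s_1^2=y^2f_1s_2^{-1}$. Expanding $s_1^2$ gives
$$
af_1s_2f_1+xf_1s_2s_1=yf_1(s_2+ys_2^{-1})=yf_1f_2+xyf_1 .
$$
This is the first formula of (1), and the second one follows because $D^*=D$. Since
$f_1s_2s_1=s_2s_1f_2$, we get $D\in W_nf_2$. This proves (1), and (2) follows from $f_is_i=af_i$ and
$D^*=D$. Finally,
$$
f_1f_2s_1=af_1s_1^{-1}f_2s_1=af_1s_2f_1s_2^{-1}=a^{-1}D+xyf_1s_2^{-1},
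$$
whence $aD=Ds_1=yf_1f_2s_1-xf_1s_2s_1^2=ya^{-1}D$.
\end{proof}

\subsection{Four strands}

The next lemma can be used in place of the identity with $161$ terms found by computer in
\cite[\S 6.3]{MW}.

\begin{lemma}\label{lem:four}
For $n\geq4$ we have $xD(s_3^2-a^2)=0$. For $n\geq3$ and every $j$ we have
$x(x+2a)D(s_j-a)=0$ and $x(x+2a)(s_j-a)D=0$.
\end{lemma}

\begin{proof}
We may assume $n\geq4$. The braid $m=s_3s_2s_1^2s_2s_3$ commutes with $s_2$. As $D\in W_nf_1$ and
$f_1$ commutes with $s_3$, relation \eqref{eq:T} gives $Dm=y^2Ds_3^2$. Therefore
$Ds_3^2s_2=aDs_3^2$. As $D\in W_nf_2$, relation \eqref{eq:T} also gives
$$
y^2D=Ds_3s_2^2s_3=Ds_3^2\,s_2s_3^2s_2^{-1}=aDs_3^4s_2^{-1}.
$$
Multiplying by $s_2$ on the right, we get $Ds_3^4=y^2D=a^4D$. Modulo $a^2-y$, which kills $D$, the
cubic relation for $s=s_3$ implies
$$
s^4-a^4=x(s^2-a^2)s,\qquad (s^2-a^2)(s+a)=(x+2a)(s-a)s .
$$
The first identity gives $xD(s_3^2-a^2)=0$. The second one then gives $Es_3=aE$, where
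$E=x(x+2a)D$.

Now let $j\geq4$ and assume $Es_{j-1}=aE$. Since $s_j$ commutes with $E$, we have
$Es_{j-1}s_js_{j-1}=a^2Es_j$ and $Es_js_{j-1}s_j=aEs_j^2$. Hence $Es_j=aE$. The statement on the
other side follows by applying $*$.
\end{proof}

\subsection{The BMW quotient}

We use the BMW algebra in its Dubrovnik form, with $z$ invertible. It is generated by elements $g_i$
satisfying the braid relations and by elements $e_i$, subject for $|i-j|=1$ to
$$
g_i-g_i^{-1}=z(1-e_i),\quad g_ie_i=\alpha^{-1}e_i,\quad e_ig_je_i=\alpha e_i,\quad
g_ig_je_i=e_je_i,\quad e_ie_je_i=e_i .
$$
By the theorem of Morton and Wassermann \cite{Mo}, it is isomorphic to Kauffman's tangle algebra and
it has a basis over $\Z[\alpha^{\pm1},z^{\pm1}]$ made of $(2n-1)!!$ monomials in the $g_i^{\pm1}$ and
the $e_i$.

\begin{prop}\label{prop:bmw}
Let $\la^2=-y$. Over $S[\la]$, the algebra $W_n/(D)$ is the BMW algebra with $\alpha=\la/a$,
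$z=x/\la$, $g_i=s_i/\la$ and $e_i=-f_i/x$. The $S$-module $(W_n/(D))\otimes_RS$ is free of rank
$(2n-1)!!$.
\end{prop}

\begin{proof}
The first two BMW relations translate the definition of $f_i$ and the cubic relation. The next two
are conjugates of the equation $D=0$, written with the definition of $D$ and with the second formula
of Lemma \ref{lem:three} (1). They imply the last one. Conversely, in the tangle algebra we have
$e_1g_2g_1^2g_2=e_1$, which is \eqref{eq:T}. The monomials of the basis are, up to units of
$S[\la]$, defined over $S$. Since $S[\la]$ is free of rank $2$ over $S$, they provide a basis over $S$.
\end{proof}

\section{Traces on $W_n$}\label{sec:traces}

\subsection{General inductive properties}

Let $T$ be the quotient of $\bigoplus_nW_n\otimes_RR[v]$ by the three relations that define a Markov
trace, and let $[X]_n\in T$ be the class of $X\in W_n$. By construction, $X\mapsto[X]_n$ is the
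universal Markov trace. The following lemma is essentially in \cite[\S 4 and \S 5.1]{MW}. We include
a proof because our coefficients are more general.

\begin{lemma}\label{lem:cyclic}
The formula $u[X]_n=[X]_{n+1}$ makes $T$ an $R[u,v]$-module, generated by $[1]_1$.
\end{lemma}

\begin{proof}
We must check that $X\mapsto[X]_{n+1}$, for $X\in W_n$, is a Markov trace. Let $\beta\in B_n$, and let
$\beta'$ be obtained by replacing each $s_i$ by $s_{i+1}$. Then $\beta s_n^{\pm1}$ is conjugate to
$\beta's_{n+1}^{\pm1}$ in $B_{n+2}$, and $\beta'$ is conjugate to $\beta$ in $B_{n+1}$. The two
stabilization rules follow.

It now suffices to prove that $W_{n+1}$ is equal to $U=W_n+W_ns_nW_n+W_ns_n^{-1}W_n$. This is clear
for $n=1$. For $n\geq2$ we need $s_nU\subset U$. By induction, and because $s_n$ commutes with
$W_{n-1}$, this reduces to $s_n^2\in U$ and $s_ns_{n-1}^{\pm1}s_n^{\pm1}\in U$. The first inclusion is
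the cubic relation. Three of the four others follow from the braid relation. The last one,
$s_ns_{n-1}^{-1}s_n\in U$, follows from $s_nf_{n-1}s_n=y^2s_{n-1}^{-1}f_ns_{n-1}^{-1}$, which is a
conjugate of the second relation in \eqref{eq:def}.
\end{proof}

We may thus write $T=R[u,v]/J_T$ for some ideal $J_T$, with $[1]_n=u^{n-1}$.

\begin{prop}\label{prop:upper}
We have $J\subset J_T$.
\end{prop}

\begin{proof}
For $X\in W_n$ we have $[Xf_n]_{n+1}=h[X]_n$. Taking the class of $f_1s_2s_1^2=y^2f_1s_2^{-1}$ in $T$
gives $a^2h=y^2vh$. By Lemma \ref{lem:three} (1),
$$
[D]_3=yh^2-axh=hk ,
$$
so that $(a^2-y)hk=0$ in $T$ by Lemma \ref{lem:three} (3). Finally $[D(s_3-a)]_4=(1-au)hk$, and this
element is killed by $x(x+2a)$ by Lemma \ref{lem:four}.
\end{proof}

\subsection{Five families of traces}\label{sec:five}

Let $\qq=(a^2-y^2v,\,a^2-y)$, so that $R[u,v]/\qq=\Z[a^{\pm1},x,u]$. We consider the ideals
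$$
\pp_1=(h),\quad \pp_2=(a^2-y^2v,\,k),\quad \pp_3=\qq+(1-au),\quad \pp_4=\qq+(x+2a),\quad
\pp_5=\qq+(x).
$$
They are prime. For $\pp_2$, this is because the image of $k$ in $R[u,v]/(a^2-y^2v)=R[u]$ is
$y+a^2-ax-xyu$, which is irreducible in this factorial ring.

We shall use a classical representation of $B_n$. Let $K$ be a field containing invertible elements $a$
and $q$, and let $\eps_1,\dots,\eps_N$ be the standard basis of $K^N$. The generator $s_i$ acts on the
factors $i,i+1$ of $(K^N)^{\otimes n}$ by
\begin{equation}\label{eq:rep}
\eps_r\otimes\eps_r\mapsto a\,\eps_r\otimes\eps_r,\qquad
\eps_r\otimes\eps_{r'}\mapsto q\,\eps_{r'}\otimes\eps_r\quad(r\neq r').
\end{equation}

\begin{prop}\label{prop:lower}
We have $J_T\subset\pp_i$ for $1\leq i\leq5$.
\end{prop}

\begin{proof}
Let $\varphi$ be a ring morphism from $R[u,v]$ to a field $K$. If there is a Markov trace with values
in $K$ such that $t_n(1)=\varphi(u)^{n-1}$, then $\varphi$ factors through $T$, so that
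$J_T\subset\ker\varphi$. We construct enough such traces.

For $\pp_1$, we work over an algebraic closure of the fraction field of $R[u,v]/(h)$. The quotient of
$W_n$ by the $f_i$ is the Hecke algebra. By Ocneanu's theorem \cite[Theorem 5.1]{Jo}, the union of the
Hecke algebras carries a trace $\mathrm{tr}$ with $\mathrm{tr}(1)=1$ and
$\mathrm{tr}(Xs_n)=u^{-1}\mathrm{tr}(X)$ for $X\in W_n$. Put $t_n=u^{n-1}\mathrm{tr}$. Then
$t_{n+1}(Xs_n^{-1})=y^{-1}(xu-1)t_n(X)=v\,t_n(X)$.

For $\pp_2$, we use the notation of Proposition \ref{prop:bmw}. Let $\mathcal{D}$ be the Dubrovnik
invariant of regular isotopy \cite{Ka}, which defines a trace on each BMW algebra. It is equal to $1$ on
the trivial diagram. A positive curl multiplies it by $\alpha$, and a disjoint circle multiplies it by
$\delta=1+(\alpha-\alpha^{-1})/z$. Then
$$
t_n(\beta)=\la^{\ell(\beta)}(\la\alpha)^{1-n}\,\mathcal{D}(\hat\beta)
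$$
is a Markov trace with $v=(\la\alpha)^{-2}=a^2/y^2$ and $u=\delta/(\la\alpha)=(y+a^2-ax)/(xy)$. The
corresponding morphism $\varphi$ has kernel $\pp_2$.

For the last three ideals, we take $y=a^2$ and we use \eqref{eq:rep} in characteristic $0$, with $a$
transcendental. The representation factors through $W_n$ in each of the following cases.
\begin{itemize}
\item $N=1$ and $x$ is an indeterminate. Here $s_i=a$, and \eqref{eq:T} holds because $a^4=y^2$.
\item $q=a$ and $x=-2a$. Here $s_i/a$ is the flip and $f_i=2(a+s_i)$.
\item $q^2=-a^2$ and $x=0$. Here $f_1$ is $2a$ times the projection onto the span of the basis tensors
whose first two factors are equal. On these tensors $s_2s_1^2s_2$ acts by $a^4$ or $q^4$, and both are
equal to $y^2$.
\end{itemize}
The partial trace of $s_n^{\pm1}$ over the last factor is the scalar $a^{\pm1}$. Therefore
$t_n=N^{-1}a^{1-n}\mathrm{Tr}$ is a Markov trace with $v=a^{-2}$ and $u=N/a$. The first case gives
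$J_T\subset\pp_3$. Since $N$ takes infinitely many values, the other two give $J_T\subset\pp_4$ and
$J_T\subset\pp_5$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:A}}

By Propositions \ref{prop:upper} and \ref{prop:lower}, it remains to show that every element $p$ of
$\pp_1\cap\dots\cap\pp_5$ belongs to $J$.

Write $p=hp_1$. The images of $h$ modulo $\pp_2,\dots,\pp_5$ are $ax/y$, $2-x/a$, $2+2au$ and $2$. They
are nonzero, so $p_1$ lies in these four prime ideals. In particular $p_1\equiv kp_2$ modulo
$a^2-y^2v$, for some $p_2$. The images of $k$ modulo $\pp_3,\pp_4,\pp_5$ are $2a(a-x)$, $2a^2(2+au)$ and
$2a^2$. They are nonzero, so $p_2\in\pp_3\cap\pp_4\cap\pp_5$. Hence the image of $p_2$ in the factorial
ring $R[u,v]/\qq$ is divisible by $x(x+2a)(1-au)$. This gives $p\in J$, and therefore
$$
J=J_T=\pp_1\cap\pp_2\cap\pp_3\cap\pp_4\cap\pp_5 .
$$
The theorem is proved. \qed

\subsection{Traces with values in a field}

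\begin{cor}\label{cor:field}
Let $K$ be a field, let $a,y\in K^\times$ and $x\in K$, and take $v=1$. The space of Markov traces with
values in $K$ is the dual of $K[u]/(g)$, where
$$
g=\begin{cases}h&\mbox{if }a^2\neq y^2,\\ hk&\mbox{if }a^2=y^2\mbox{ and }y\neq1,\\
x(x+2a)(u-a)hk&\mbox{if }a^2=y=1.\end{cases}
$$
It is infinite-dimensional exactly when $x=0$ and $y=-1$, or when $a^2=y=1$ and $x(x+2a)=0$. In these
cases the values $t_n(1)$ are arbitrary. In all other cases it is zero if $x=0$, and it has dimension
$1$, $2$ or $3$ respectively if $x\neq0$.
\end{cor}

\begin{proof}
The image of $J$ in $K[u]$ is generated by $g$. If $x\neq0$, then $h$ and $k$ have degree $1$ in $u$. If
$x=0$, then $h=1+y$ and $k=y(1+y)$.
\end{proof}

For $a^2=y=1$ and $x\neq0,-2a$, the roots of $g$ are $a$, $2/x$ and $2/x-a$. In characteristic $0$ there
is a double root exactly when $x=a$ or $x=2a$. This is the origin of the exotic traces.

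\section{The algebra when $x$ is invertible}\label{sec:xinv}

\subsection{The case $x=-2a$}

In this subsection we work over $S_1$, with $n\geq3$. Replacing $s_i$ by $s_i/a$, we may assume
$a=y=1$ and $x=-2$. Sending $s_i$ to the transposition $(i,i+1)$ defines a surjection
$\pi:W_n\otimes_RS_1\to S_1\SS_n$. For a subset $I\subset\{1,\dots,n\}$, let $\SS_I$ be the group of
permutations of $I$ and let $\Sigma_I$ be the sum of its elements. We have $\pi(f_i)=2(1+\pi(s_i))$,
so Lemma \ref{lem:three} (1) gives $\pi(D)=4\Sigma_{\{1,2,3\}}$.

\begin{prop}\label{prop:minus2}
The map $\pi$ restricts to an isomorphism from $(D)$ onto the ideal of $S_1\SS_n$ generated by
$\Sigma_{\{1,2,3\}}$. The module $(D)$ is free of rank $n!-Cat_n$, and it has a basis containing $D$.
\end{prop}

After extending scalars to $\Q$, this is the conjecture of \cite[\S 6.8]{MW}. It says that the cover is
the fibre product of the BMW algebra and of $S_1\SS_n$ over the Temperley-Lieb algebra
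$S_1\SS_n/(\Sigma_{\{1,2,3\}})$. The proof needs two lemmas.

\begin{lemma}\label{lem:pure}
The pure braid group acts trivially on $(D)$, on both sides.
\end{lemma}

\begin{proof}
Let $G$ be the group of braids $\beta$ such that $D\beta=D$. It contains $s_1$ and $s_2$, and it
contains $s_3^2$ if $n\geq4$, by Lemma \ref{lem:four}. It is normalized by the $s_j$ with $j\geq4$, since
they commute with $D$.

Suppose $n\geq5$, and put $E=D(s_4^2-1)$. The braid $m=s_4s_3^2s_4$ commutes with $s_3$, and
$Dm=s_4Ds_3^2s_4=Ds_4^2$. We also have $Df_3=2D(1+s_3)$. By \eqref{eq:T},
$$
0=Df_3(m-1)=2D(m-1)(1+s_3)=2E(1+s_3).
$$
Thus $Es_3=-E$, whereas $Es_2=E$. The braid relation between $s_2$ and $s_3$ forces $E=0$, that is,
$s_4^2\in G$.

By \eqref{eq:Aij}, $A_{ij}$ lies in $\langle s_1,s_2\rangle$ if $j\leq3$. It is conjugate to $s_3^2$
under $\langle s_1,s_2,s_4,s_5,\dots\rangle$ if $i\leq3<j$, and it is conjugate to $s_4^2$ under
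$\langle s_4,s_5,\dots\rangle$ if $i\geq4$. Hence $PB_n\subset G$. As $PB_n$ is normal in $B_n$, it acts
trivially on the right on all of $(D)$. For the left action we apply $*$.
\end{proof}

The ideal $(D)$ is therefore an $\SS_n$-bimodule. For a subset $I$ with three elements, set
$D_I=\frac14wDw^{-1}$, where $w$ is any permutation with $w(\{1,2,3\})=I$. This does not depend on $w$,
because $D$ commutes with $\SS_3\times\SS_{n-3}$. We have $\pi(D_I)=\Sigma_I$, and
$\sigma D_I=D_I\sigma=D_I$ for $\sigma\in\SS_I$. Computing the product $D_ID_{I'}$ in two ways, we get
\begin{equation}\label{eq:K}
\Sigma_ID_{I'}=D_I\Sigma_{I'} .
\end{equation}

The elements $wD_I$ span $(D)$. Such an element depends only on $I$ and on the coset $w\SS_I$, which we
call its \emph{support}. We order $\SS_n$ by the lexicographic order of the words $w(1)\cdots w(n)$. We
call $I$ a \emph{descending triple} of $w$ if $w$ is decreasing on $I$. This means that $w$ is the largest
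element of $w\SS_I$. Let $\mathcal{F}_w$ be the span of the $w'D_{I'}$ whose support consists of elements
smaller than $w$.

The next lemma is a leading term argument in the spirit of those used for determinantal ideals; compare
Kurano's work \cite{Ku} on their first syzygies.

\begin{lemma}\label{lem:triples}
If $I$ and $I'$ are descending triples of $w$, then $wD_I\equiv wD_{I'}$ modulo $\mathcal{F}_w$.
\end{lemma}

\begin{proof}
We may assume $I\neq I'$. Call the ordered pair $(I,I')$ \emph{good} if there are no $p<p'<r$ with
$p\in I'\setminus I$, $p'\in I\setminus I'$ and $r\in I\cap I'$.

We first show that, for a good pair, $w$ is the largest element of $w\SS_I\SS_{I'}$. Suppose that
$w\rho>w$ with $\rho\in\SS_I\SS_{I'}$, and note that $\rho(I\setminus I')\subset I$. Let $p$ be the least
point moved by $\rho$, and let $p'=\rho(p)$. Then $p<p'$ and $w(p)<w(p')$, so $p$ and $p'$ do not lie in the
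same triple. It follows that $p\in I'\setminus I$ and $p'\in I\setminus I'$. In particular $\rho(I)\neq I$,
so $\rho$ moves some $r\in I\cap I'$. Then $r>p$, hence $w(r)<w(p)<w(p')$, hence $p'<r$. This contradicts
goodness.

For a good pair, multiply \eqref{eq:K} by $w$ on the left:
$$
\sum_{\sigma\in\SS_I}w\sigma D_{I'}=\sum_{\sigma\in\SS_{I'}}w\sigma D_{\sigma^{-1}(I)} .
$$
The supports of the terms are $w\sigma\SS_{I'}$ on the left and $w\SS_I\sigma$ on the right, and they all
lie in $w\SS_I\SS_{I'}$. They contain $w$ exactly when $\sigma\in\SS_{I\cap I'}$. In that case the term
equals $wD_{I'}$ on the left and $wD_I$ on the right. All other terms lie in $\mathcal{F}_w$. Since
$|\SS_{I\cap I'}|\leq2$ is invertible in $S_1$, the lemma holds for good pairs.

If $I\cap I'$ has $0$ or $2$ elements, one of the pairs $(I,I')$, $(I',I)$ is good. Suppose finally that
$I\cap I'=\{r\}$, and let $I_0$, $I_0'$ be the sets of elements of $I$, $I'$ smaller than $r$. If some
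$p\in I_0$ and $p'\in I_0'$ form an inversion of $w$, then $\{p,p',r\}$ is a descending triple. It meets both
$I$ and $I'$ in two points, and we apply the previous case twice. Otherwise, no element of one of the sets
$I_0,I_0'$ lies between two elements of the other, since $w$ would then be increasing on these three points.
One of these sets thus precedes the other entirely, and again one of the two pairs is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minus2}]
The permutations without a descending triple are the $321$-avoiding ones, and there are $Cat_n$ of them. For
each of the other $n!-Cat_n$ permutations $w$, choose a descending triple $I_w$. By Lemma \ref{lem:triples}
and induction on $w$, the elements $wD_{I_w}$ span $(D)$. Their images $w\Sigma_{I_w}$ have distinct largest
terms, so they are linearly independent. Hence the $wD_{I_w}$ form a basis of $(D)$, on which $\pi$ is
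injective. For $w=(1,3)$ the basis element is $D/4$.
\end{proof}

\subsection{The module structure over $S$}

We prove the first half of Theorem \ref{theo:B}. By Proposition \ref{prop:bmw}, the ideal $(D)$ is a direct
summand of the $S$-module $W_n\otimes_RS$, with a free complement of rank $(2n-1)!!$. Let $Z$ be the span of
the elements $\beta D\beta'-a^{\ell(\beta\beta')}D$ for $\beta,\beta'\in B_n$, so that $(D)=SD+Z$. The ideal
$(D)$ is killed by $a^2-y$, and $Z$ is also killed by $x+2a$ by Lemma \ref{lem:four}.

The morphism $W_n\otimes_RS\to S/(a^2-y)$ defined by $s_i\mapsto a$ vanishes on $Z$. It sends $D$ to
$2a^2(2a-x)(a-x)$, which is a nonzero element of a domain. Therefore
$$
(D)=SD\oplus Z,\qquad SD\simeq S/(a^2-y).
$$
Since $(D)$ is a direct summand, $(D)\otimes_SS_1=S_1D\oplus Z$ is the ideal generated by $D$ in
$W_n\otimes_RS_1$. By Proposition \ref{prop:minus2}, its quotient $Z$ by $S_1D$ is free over $S_1$ of rank
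$n!-Cat_n-1$. \qed

\section{The algebra when $x=0$}\label{sec:xzero}

In this section we work over $R_0$, with $n\geq3$. We have $s_i^2=af_i-y$ and $f_i^2=\mu f_i$, where
$\mu=a+y/a$. Lemma \ref{lem:three} gives
$$
f_1f_2=f_2f_1=y^{-1}D,
$$
so that $s_i^2$ and $s_{i+1}^2$ commute. Panaite and Staic \cite{PS} proved that the quotient of $B_n$ by these
commutation relations is $B_n/[PB_n,PB_n]$, and that conjugation permutes the classes of the $A_{ij}$ as
$\SS_n$ permutes the pairs $\{i,j\}$.

The elements $f_{ij}=f_{ji}=a^{-1}(A_{ij}+y)$ therefore commute, and they are the conjugates of $f_1=f_{12}$.
Since $f_1f_2$ commutes with $s_1$ and $s_2$, we get by conjugation, for distinct $i,j,l$,
\begin{equation}\label{eq:fij}
f_{ij}^2=\mu f_{ij},\qquad f_{ij}f_{jl}=f_{ij}f_{il},\qquad (a^2-y)f_{ij}f_{jl}=0 .
\end{equation}
For a partition $\cP$ of $\{1,\dots,n\}$, we set
$$
f_\cP=\prod_{B\in\cP}\ \prod_{j\in B,\ j\neq\min B}f_{\min B,\,j}.
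$$
We call $\cP$ \emph{small} if its blocks have at most two elements. For each $w\in\SS_n$ we fix a braid
$\tilde w$ above it, and for each $\cP$ we fix representatives of the cosets $\SS_\cP w$. The second half of
Theorem \ref{theo:B} is the following statement.

\begin{prop}\label{prop:zero}
The module $W_n\otimes_RR_0$ is the direct sum of the cyclic modules $R_0f_\cP\tilde w$, where $\cP$ runs over
the partitions and $w$ over the chosen representatives. The annihilator of $f_\cP\tilde w$ is zero if $\cP$ is
small, and it is $(a^2-y)$ otherwise.
\end{prop}

\begin{proof}
A monomial in the $f_{ij}$ is a graph on $\{1,\dots,n\}$. The second relation in \eqref{eq:fij} allows us to
slide each edge until it contains the least vertex of its component. The monomial is thus equal to $\mu^rf_\cP$,
where $\cP$ is the partition into components, and $r=0$ if the graph is a forest. Both $A_{ij}$ and its inverse
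are linear combinations of $1$ and $f_{ij}$. Hence the $f_\cP\tilde w$, for all $\cP$ and all $w\in\SS_n$, span
the algebra.

Let $i,j$ lie in the same block of $\cP$. Then $f_\cP$ is a multiple of $f_{ij}$. There is a conjugate $\tau$ of
$s_1$, lying above the transposition $(i,j)$, such that $f_{ij}\tau=af_{ij}$. If $w'=(i,j)w$, then
$\tilde w'=\tau\beta\tilde w$ with $\beta\in PB_n$, and so $f_\cP\tilde w'=af_\cP\beta\tilde w$. This is a linear
combination of $f_\cP\tilde w$ and of elements $f_\cQ\tilde w$ with $\cQ$ strictly coarser than $\cP$. By
induction on the number of blocks, the chosen representatives suffice to span. If $\cP$ is not small, then
$(a^2-y)f_\cP=0$ by \eqref{eq:fij}.

To see that there are no other relations, we use \eqref{eq:rep} with $N=n$ and $q^2=-y$. The basis tensors
$\eps_\gamma$ are indexed by the maps $\gamma:\{1,\dots,n\}\to\{1,\dots,n\}$. The element $f_{ij}$ multiplies
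$\eps_\gamma$ by $\mu$ if $\gamma(i)=\gamma(j)$, and it kills it otherwise. The braid $\tilde w$ sends
$\eps_\gamma$ to a nonzero multiple of $\eps_{\gamma\circ w^{-1}}$. We obtain two modules over $W_n$.
\begin{itemize}
\item Over an extension of the fraction field of $R_0$, take the span $V'$ of the $\eps_\gamma$ such that
$\gamma$ takes no value three times. Relation \eqref{eq:T} holds because $q^4=y^2$. The $f_\cP$ with $\cP$ not
small act by zero.
\item Over an extension of the fraction field of $R_0/(a^2-y)$, take the whole tensor space $V$, as in
\S\ref{sec:five}.
\end{itemize}
In both cases $\mu\neq0$. We claim that the chosen $f_\cP\tilde w$ act on $V$ by linearly independent operators,
and that those with $\cP$ small do so on $V'$.

In a nontrivial linear relation, pick a term $f_\cP\tilde w$ with nonzero coefficient and with the largest number
of blocks. Let $\gamma$ be a map whose fibres are the blocks of $\cP$. The coefficient of $\eps_\gamma$ in
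$f_\cQ\tilde w'\eps_{\gamma\circ w}$ is nonzero exactly when $\cQ$ refines $\cP$ and $w'\in\SS_\cP w$. Among the
terms of the relation, this happens only for $f_\cP\tilde w$. This is a contradiction, and the claim follows.

Now take a linear relation over $R_0$ between the chosen elements. The action on $V'$ shows that the coefficients
attached to small partitions vanish. The action on $V$ shows that the others are multiples of $a^2-y$.
\end{proof}

The number $d_n$ is also the number of uniform block permutations of $n$ points \cite{AO}, and the elements
$f_\cP\tilde w$ are modelled on their usual normal form.

\section{Knot invariants}\label{sec:knots}

In this section $y=v=1$ and $a=\pm1$, so that a Markov trace is an invariant of oriented links. The substitution
$s_i\mapsto-s_i$ exchanges the parameters $(a,x)$ and $(-a,-x)$. If $L=\hat\beta$ has $\#L$ components and
$\beta\in B_n$, then $n+\ell(\beta)\equiv\#L$ modulo $2$. Multiplication by $(-1)^{\#L-1}$ therefore exchanges the
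Markov traces for these two parameters (compare \cite[\S 7.1]{MW}), and it is enough to study $a=1$.

By Theorem \ref{theo:A}, each link $L$ then has a polynomial $p_L(x,u)\in\Z[x,u]$, well defined modulo
$$
x(x+2)(u-1)(2-xu)(2-x-xu).
$$
It equals $u^{r-1}$ for the unlink with $r$ components.

\subsection{The special cases $x=a$ and $x=2a$}

Let $P_L(x)$ be the specialization of the Homfly polynomial defined by $P_{L_+}+P_{L_-}=xP_{L_0}$. Let $Q_L(x)$ be
the polynomial of Brandt, Lickorish, Millett and Ho, defined by $Q_{L_+}+Q_{L_-}=x(Q_{L_0}+Q_{L_\infty})$. Both are
equal to $1$ on the unknot, and $Q_L(2)=(\det L)^2$ \cite{BLM}.

In \cite[\S 7.2 and \S 7.3]{MW} the exotic traces are normalized by their values on the unlinks with one, two and
three components. These values are $(1,0,0)$ for $x=a$, and $(0,0,1)$ for $x=2a$. The conjecture is stated there
for an algebra $F_n$, which coincides with the specialization of $W_n$ at these parameters \cite[\S 6.3]{MW}.

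\begin{theor}\label{theo:exotic}
Over $\Q$, both exotic traces exist and are unique. Their link invariants are
$$
a^{\#L-1}\big(P_L(1)+Q'_L(1)\big)\ \mbox{ for }x=a,\qquad
a^{\#L-1}\big((\det L)^2-1-2P'_L(2)\big)\ \mbox{ for }x=2a.
$$
Both are determined by the Homfly polynomial of $L$.
\end{theor}

\begin{proof}
Existence and uniqueness follow from Corollary \ref{cor:field}, since $g$ has degree $3$. Take $a=1$. The constant
invariant $1$, the invariant $P$ and the invariant $Q$ are Markov traces on $(W_n)$. Indeed, $f_i$ acts by a scalar
for the first one, by zero for the second one, and by $x$ times the cup-cap tangle for the third one. Their values
on unlinks show that
$$
p_L(x,1)=1,\qquad p_L(x,2/x)=P_L(x),\qquad p_L(x,2/x-1)=Q_L(x).
$$
The first identity gives $\partial_xp_L(x,1)=0$. Differentiating the other two, we get
$$
Q'_L(1)=-2\,\partial_up_L(1,1),\qquad P'_L(2)=-\tfrac12\,\partial_up_L(2,1).
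$$
Up to scalars, $g=(u-1)^2(u-2)$ for $x=1$ and $g=u(u-1)^2$ for $x=2$. In both cases the derivative at $u=1$ is a
linear form on $\Q[u]/(g)$. Hence $Q'_L(1)$ is a Markov trace for $x=1$, and $P'_L(2)$ is one for $x=2$. The two
expressions of the statement are thus Markov traces. On the unlink with $r+1$ components they are equal to $2^r-2r$
and to $0^r-1+r$, where $0^0=1$. For $r=0,1,2$ these are the required values.

The Homfly polynomial determines $\#L$, $\det L$ and $P_L$. It remains to deal with $Q'_L(1)$. Let
$\mathsf{F}_L(\alpha,z)$ be the Kauffman polynomial, so that $Q_L(z)=\mathsf{F}_L(1,z)$. The Jones polynomial, written
as the normalized Kauffman bracket, is $X_L(A)=\mathsf{F}_L(-A^3,A+A^{-1})$ (see \cite[Chapter 16]{Li}). For
$\zeta=e^{\mathrm{i}\pi/3}$ we have $-\zeta^3=\zeta+\zeta^{-1}=1$, and therefore
$$
\zeta X'_L(\zeta)=3\,\partial_\alpha\mathsf{F}_L(1,1)+\mathrm{i}\sqrt3\,\partial_z\mathsf{F}_L(1,1).
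$$
The two partial derivatives are real, so $Q'_L(1)=\mathrm{Im}\big(\zeta X'_L(\zeta)\big)/\sqrt3$. This depends only on
the Jones polynomial, which is a specialization of the Homfly polynomial.
\end{proof}

Here are some values for $a=1$. The last two columns agree with the tables of \cite[\S 7.4]{MW}.
$$
\begin{array}{|l|l|l|c|c|}
\hline
L&P_L&Q_L&x=a&x=2a\\
\hline
\mbox{Hopf link}&x-2x^{-1}&2x+1-2x^{-1}&3&0\\
3_1&x^2-3&2x^2+2x-3&4&0\\
4_1&x^2-3&2x^3+4x^2-2x-3&10&16\\
5_1&x^4-5x^2+5&2x^4+2x^3-6x^2-2x+5&1&0\\
\hline
\end{array}
$$

\subsection{The special case $x=0$}

For a partition $\cP$ of the set of components of $L$, let $|\cP|$ be its number of blocks. Let $\mathrm{lk}(\cP)$ be the
sum of the linking numbers of the unordered pairs of components that lie in different blocks.

\begin{prop}
For $a=y=v=1$ and $x=0$, the universal Markov trace takes its values in $\Z[u]$, and it is given by
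$$
p_L(0,u)=\sum_\cP(-1)^{\mathrm{lk}(\cP)}(u-1)(u-2)\cdots(u-|\cP|+1).
$$
\end{prop}

\begin{proof}
The ideal $J$ specializes to zero, so it suffices to check the formula at $u=N$ for all $N\geq1$. By
\S\ref{sec:five}, $Np_L(0,N)$ is the trace of a braid with closure $L$ in the representation \eqref{eq:rep} with
$q^2=-1$. The nonzero diagonal entries correspond to the colourings of the components of $L$ by $N$ colours. A crossing
contributes $q^{\pm1}$, according to its sign, if its two strands have different colours. It contributes $1$ otherwise. A
colouring whose fibres form the partition $\cP$ thus contributes $q^{2\,\mathrm{lk}(\cP)}=(-1)^{\mathrm{lk}(\cP)}$, and
there are $N(N-1)\cdots(N-|\cP|+1)$ such colourings.
\end{proof}

For instance, the Hopf link has value $2-u$ and the unlink with two components has value $u$. Unlike the family found in
\cite{MW} at $x=-2a$, this family of traces sees more than the number of components.

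\end{document}
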